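# Exact Recovery of Local Anisotropy from a Piece of One Level Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(t)=Z(At)$ be an affine field on $\mathbb R^d$, $d\ge2$, where $Z$ is an isotropic Gaussian field and $A$ is a positive definite matrix of determinant one. The known estimators of $A$ based on a level set converge as the observation window grows. We prove that the window need not grow: almost surely, every nonempty open piece of a single level set, however small, determines $A$ exactly. The rule uses neither the covariance nor the level. The only assumption is a finite spectral moment of order larger than two. Isotropy can therefore be tested without error in any window that meets the level set.

For fields of finite smoothness we also allow an unknown smooth deformation and an unknown smooth threshold. One level set then determines the local anisotropy at each of its points.

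**AMS classification:** 60G60; 62M40; 60G15; 60G30; 32A60.

## 1 Introduction

This paper asks how much of a level set must be seen in order to know the anisotropy of a Gaussian field. An *affine field* is a field $X(t)=Z(At)$, $t\in\mathbb R^d$, with $Z$ isotropic and $A$ symmetric positive definite. A scalar factor can be absorbed in $Z$, so we take $\det A=1$. We observe only
$$\mathcal C_{T,X}(u):=\{t\in T:X(t)=u\}$$
for one realization, one level $u$ and one open window $T$. The level and the covariance of $Z$ are unknown.

The problem goes back to Cabaña [10] and Wschebor [22], who estimated $A$ in the plane from the directions of the normals to the level curve. Berzin [7] proved that Wschebor's estimators are strongly consistent and asymptotically normal for $C^2$ Gaussian fields with integrable covariance. She deduced an isotropy test when the covariance is known. Biermé and Desolneux [8] use curvature densities instead. Azaïs, Dalmao and De Castro [5] extended the method of normals to every dimension, and gave a planar test that does not require the covariance. All these procedures average over many contours, and they are consistent as $T$ grows to the whole space.

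In a fixed window, a parameter can be estimated consistently only if it is *microergodic*, that is, if different values give mutually singular laws [21]. When the field itself is observed, $A$ is microergodic for Matérn and related covariances (Anderes [2]) and for spectral densities with a power-law expansion (Castruccio [11]). For the deformed fields $Z\circ\Upsilon$ of Sampson and Guttorp [19], Anderes and Chatterjee [3] recover $\Upsilon$ from one fully observed realization of a non-differentiable field. Fournier [14] identifies $\Upsilon$ from mean Euler characteristics of excursion sets.

The fixed-window methods compare the increments of the field in several directions. A level curve gives much less. At each point it shows one direction only, and its fluctuations are those of the field divided by the unobserved quantity $|\nabla X|$. For an analytic field there is no roughness to measure at all.

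**Main contribution of the paper.** Let $\mu$ be the spectral measure of the nonconstant isotropic Gaussian field $Z$, and put
$$\nu:=\sup\Big\{s\ge0:\int|\xi|^{2s}\,d\mu<\infty\Big\}.$$
The $C^2$ fields of [5, 7] have $\nu\ge2$.

**Theorem 1.1.** *Let $d\ge2$. There is a map $\widehat A$, depending only on $d$, with the following property. For every $Z$ with $\nu>1$, every $A$ and every $u$, almost surely*
$$\widehat A\big(T,\mathcal C_{T,X}(u)\big)=A$$
*for all open sets $T$ that meet the level set.*

We assume no decay of the covariance, no spectral density and no regular behaviour of $\mu$ at infinity. We have not found the statement in this generality in the literature even when the whole field is observed in $T$.

The second result concerns local anisotropy. The variable threshold covers fields with unknown smooth mean and variance.

**Theorem 1.2.** *Let $d\ge2$ and $1<\nu<\infty$. Let $\Upsilon$ be a $C^\infty$ map with invertible differential from an open set $O\subset\mathbb R^d$ into $\mathbb R^d$, and let $u\in C^\infty(O)$. Almost surely, for every point $p$ of the set $\{Z\circ\Upsilon=u\}$, the trace of this set on any neighbourhood of $p$ determines $D\Upsilon(p)^{\mathsf T}D\Upsilon(p)$ up to a scalar factor. The rule depends only on $d$.*

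Plane sections reduce both theorems to the study of an arc. What reveals $A$ then depends on the smoothness of the field.

- For finite smoothness, it is the covariation between the slope of the arc and its local roughness. For Matérn fields this gives an explicit estimator with a polynomial rate (Corollary 3.5).
- For $C^\infty$ fields that are not analytic, it is the growth of the Taylor coefficients of the arc at points with different tangents.
- For fields that are analytic in a finite complex tube, the complexified arc cannot be continued beyond the tube, and it determines the tube.
- For entire fields, all the zeros on a line belong to one complex curve. The arc thus determines distant zeros, and the ergodic theorem applies to them.

Several tools have classical sources. Quadratic variations of higher order are used in [2, 16, 17]. Lemma 3.2 is an elementary form of paralinearization [9]. Proposition 5.2 uses Hartogs' lemma as in the cross theorem [20]. Proposition 5.4 adapts the residue proof of the Cayley–Bacharach theorem [15]. Irreducibility appears as a hypothesis in the reconstruction of band-limited signals from zero crossings [13].

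**Outline of the paper.** Section 2 gives notations and hypotheses. Sections 3, 4 and 5 treat finitely smooth, smooth non-analytic and analytic fields. Section 6 proves the two theorems and derives the isotropy test. Four technical lemmas are proved in the Appendix.

## 2 Notations and hypotheses

### 2.1 Notations

The letters $C$ and $c$ denote positive constants that may change from line to line. For non-integer $\alpha>0$, $C^\alpha$ is the local Hölder class. A line or a plane is *rational* if it is spanned by points of $\mathbb Q^d$.

**Cameron–Martin functions.** These are the functions $H(t)=\int g(\xi)e^{i\langle\xi,t\rangle}d\mu$ with $g\in L^2(\mu)$ and $g(-\xi)=\overline{g(\xi)}$. The norm of $H$ is that of $g$. If this norm is one, then $Z=Z^\perp+\mathsf N H$, where $\mathsf N$ is standard Gaussian and independent of $Z^\perp$.

**Rice formula.** Let $g:U\subset\mathbb R^m\to\mathbb R^k$, $k\le m$, be a smooth Gaussian field depending affinely on $Z$, with $g(t)$ non-degenerate for every $t$. For every nonnegative Borel weight $W=W(t,Z)$,
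$$\mathbb E\int_{\{g=0\}}W\,d\mathcal H^{m-k}=\int_U\mathbb E\big[W\operatorname{Jac}g(t)\,\big|\,g(t)=0\big]\,p_{g(t)}(0)\,dt,\tag{2.1}$$
where $\operatorname{Jac}g=\det(Dg\,Dg^{\mathsf T})^{1/2}$. See [6, Chapter 6] and [4]. The case of continuous weights suffices, since both sides are measures in $(t,Z)$.

### 2.2 Hypotheses

Throughout, $Z$ is centred, stationary and Gaussian. Its spectral measure $\mu$ is rotation invariant and not concentrated at $0$, and $\nu>1$. By Kolmogorov's criterion, $\nabla Z\in C^\alpha$ for every $\alpha<\nu-1$. We write $f=X-u$, or $f=Z\circ\Upsilon-u$ in the setting of Theorem 1.2.

**Lemma 2.1.** *Almost surely, $f$ takes both signs near each of its zeros, and its restriction to any rational line has only simple zeros. In particular, the zeros lying on rational lines are dense in $\{f=0\}$.*

*Proof of Lemma 2.1.* The field $f$ is Gaussian and $C^1$, with positive variance. The first assertion is Ylvisaker's theorem and the second is Bulinskaya's lemma [6, Chapter 1]. For the last one, join two nearby rational points where $f$ has opposite signs. □

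**Four classes.** Put $R:=\sup\{r\ge0:\int e^{2r|\xi|}d\mu<\infty\}$. Every field belongs to exactly one of the following classes.

| Class | Definition | Example |
|---|---|---|
| (F) | $\nu<\infty$ | Matérn covariance with parameter $\nu>1$ |
| (S) | $\nu=\infty$, $R=0$ | spectral density $\exp(-\lvert\xi\rvert^{1/2})$ |
| (T) | $0<R<\infty$ | Cauchy covariance $(1+\lvert t\rvert^2)^{-a}$ |
| (E) | $R=\infty$ | covariance $\exp(-\lvert t\rvert^2)$; random plane wave |

**Typical paths and common arcs.** To each model we shall attach an event of probability one that depends on this model alone. It always includes the conclusion of Lemma 2.1, and its elements are called *typical*. A tilde denotes a second model.

Two functions $f,\tilde f$ of $(x,y)\in\mathbb R^2$ have a *common arc* if, in some open rectangle, both zero sets are the same graph $y=\gamma(x)$, and $\partial_yf$, $\partial_y\tilde f$ do not vanish on this graph. We write
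$$P(x):=(x,\gamma(x)),\qquad \tau(x):=(1,\gamma'(x)),\qquad e_2:=(0,1).$$
In the plane, if $|\tilde Av|/|Av|$ takes the same value in three distinct directions $v$, then $A=\tilde A$.

## 3 Fields of finite smoothness

In this section $Z$ is a field of class (F) on $\mathbb R^d$, $\beta:=\nu-1$ and $Y:=\nabla Z$. We consider $f=Z\circ\Upsilon-u$, where $\Upsilon$ is a $C^\infty$ immersion of a planar open set into $\mathbb R^d$ and $u$ is a $C^\infty$ function. We put $J:=D\Upsilon$.

### 3.1 Covariations along a level curve

Fix, as functions of $\beta$ only, an integer $K>\beta+1$ and $\delta\in(0,1)$ such that
$$(1-\delta)\big(\beta+\min(\beta,1)^2\big)>\beta.\tag{3.1}$$
Let $\Delta_h$ be the forward difference of order $K$ and step $h$, and let $\ell:=h^{1-\delta}$. Define
$$Q_h[F_1,F_2](x):=\frac1\ell\int_0^\ell\Delta_hF_1(x+s)\,\Delta_hF_2(x+s)\,ds,\qquad V(h):=\int\xi_1^2\,|e^{ih\xi_1}-1|^{2K}d\mu .$$
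All estimates below are for $h\to0$. The next two lemmas are proved in the Appendix.

**Lemma 3.1.** *(a) For every $\varepsilon>0$, $V(h)$ is $O(h^{2\beta-\varepsilon})$ and is not $O(h^{2\beta+\varepsilon})$.*

*(b) Put $Y_{p,v}(s):=Y(p+sv)$. There is $c>0$ such that almost surely, locally uniformly in $p\in\mathbb R^d$ and $v\ne0$,*
$$\frac1\ell\int_0^\ell\langle v,\Delta_hY_{p,v}(s)\rangle\,\Delta_hY_{p,v}(s)\,ds=V(h|v|)\,v+O(h^{2\beta+c}).$$

Typical paths of class (F) satisfy (b), and have $Y\in C^\alpha$ for all $\alpha<\beta$. Since (b) holds for all lines at once, it may be applied to lines that depend on the path.

**Lemma 3.2.** *Let $\alpha>0$ be a non-integer and $\alpha_*:=\min(\alpha,1)$. Suppose that $Y\in C^\alpha$, that $P$ is a plane curve of class $C^{1+\alpha}$, and that $\Psi$ is $C^\infty$. Put $F:=\Psi(P,Y\circ\Upsilon\circ P)$. At a given $x$, let $p:=\Upsilon(P(x))$, let $v:=(\Upsilon\circ P)'(x)$, and let $\zeta$ be the gradient of $\Psi$ in its second argument. Then, locally uniformly in $x$,*
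$$F(x+s)=\langle\zeta,Y_{p,v}(s)\rangle+q(s)+O(|s|^{\alpha+\alpha_*^2}),$$
*where $q$ is a polynomial with bounded degree and bounded coefficients.*

Now take an arc $y=\gamma(x)$ of $\{f=0\}$ on which $n:=\partial_yf(P)\neq0$. Put
$$a(p,\vartheta):=|J(p)(1,\vartheta)|,\qquad a(x):=a(P(x),\gamma'(x)),\qquad L(x):=\log\big(|n(x)|\,a(x)\big).$$
For a planar affine field, $L$ is the logarithm of $|\nabla Z|$ along the curve. It is not observed.

**Proposition 3.3.** *For a typical path and every $C^\infty$ function $B(p,\vartheta)$, locally uniformly along the arc,*
$$Q_h[\gamma',\gamma']=a^4e^{-2L}\,V(ha)+O(h^{2\beta+c}),\tag{3.2}$$
$$Q_h[\gamma',L]=O(h^{2\beta+c}),\tag{3.3}$$
$$Q_h[\gamma',B(P,\gamma')]=\partial_\vartheta B(P,\gamma')\,Q_h[\gamma',\gamma']+O(h^{2\beta+c}).\tag{3.4}$$
*Moreover, $\gamma'\in C^\alpha$ for all $\alpha<\beta$, and on no interval does this hold for some $\alpha>\beta$.*

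*Proof of Proposition 3.3.* The implicit function theorem gives $\gamma\in C^{1+\alpha}$ for $\alpha<\beta$. We have $\nabla f=J^{\mathsf T}Y(\Upsilon)-\nabla u$ and $\gamma'=-\partial_xf/\partial_yf$. So $\gamma'$, $L$ and $B(P,\gamma')$ all have the form required in Lemma 3.2, with $v=J\tau$ and $|v|=a$. The corresponding gradients are
$$\zeta_{\gamma'}=-\frac vn,\qquad \zeta_L=\frac1n\Big(Je_2-\frac{\langle Je_2,v\rangle}{|v|^2}\,v\Big),\qquad \zeta_B=\partial_\vartheta B\;\zeta_{\gamma'}.$$
Take $\alpha$ close to $\beta$. By (3.1) and Lemma 3.2, each of these functions $F$ satisfies
$$\Delta_hF(x+s)=\langle\zeta_F,\Delta_hY_{p,v}(s)\rangle+O(h^{\beta+c}),\qquad0\le s\le\ell,$$
because $\Delta_hq=O(h^K)$. Also $\Delta_hY_{p,v}=O(h^{\beta-\varepsilon})$ for all $\varepsilon>0$. Lemma 3.1(b) now gives
$$Q_h[\gamma',F]=-n^{-1}V(ha)\,\langle v,\zeta_F\rangle+O(h^{2\beta+c}).$$
The three formulas follow, since $\zeta_L\perp v$.

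If $\gamma'\in C^\alpha$ on an interval, with $\beta<\alpha<K$, then $Q_h[\gamma',\gamma']=O(h^{2\alpha})$ there. This contradicts (3.2) and Lemma 3.1(a). □

### 3.2 Identification of the local anisotropy

**Theorem 3.4.** *Suppose that two typical paths of class (F) have a common arc. Then $J^{\mathsf T}J$ and $\tilde J^{\mathsf T}\tilde J$ are proportional at every point of the arc.*

*Proof of Theorem 3.4.* Proposition 3.3 gives $\beta=\tilde\beta$, so the two models use the same $Q_h$. Put
$$b(p,\vartheta):=\frac{\tilde a(p,\vartheta)}{a(p,\vartheta)},\qquad b(x):=b(P(x),\gamma'(x)),\qquad w(h):=h^{-2\beta}\tilde V(h).$$
Write (3.2) for both models, with step $h/a(x)$. We obtain
$$h^{-2\beta}V(h)=k(x)\,w(hb(x))+O(h^c),\qquad k:=b^{4+2\beta}e^{2(L-\tilde L)}.$$

We claim that $k$ is constant. Suppose that $k(x_1)\ne k(x_2)$, and compare the last identity at these two points. If $b(x_1)=b(x_2)$, then $w(h)=O(h^c)$. Otherwise there are $\theta\in(0,1)$ and $\varrho\ne1$ such that
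$$w(\theta h)=\varrho\,w(h)+O(h^c).$$
If $\varrho<1$, iteration gives $w(h)=O(h^{c'})$ for some $c'>0$. If $\varrho>1$, iteration gives $w(h)=\varrho^{-N}w(\theta^Nh)+O(h^c)$, uniformly in $N$. The first term tends to $0$ as $N\to\infty$ by Lemma 3.1(a), so $w(h)=O(h^c)$. Each case contradicts the second part of Lemma 3.1(a).

Consequently
$$\tilde L-L=(2+\beta)\log b(P,\gamma')+\text{const}.$$
Take the covariation with $\gamma'$. By (3.3) for both models and by (3.4),
$$\partial_\vartheta\log b(P,\gamma')\;Q_h[\gamma',\gamma']=O(h^{2\beta+c}).$$
By (3.2) and Lemma 3.1(a), $\partial_\vartheta\log b(P,\gamma')$ vanishes along the arc.

Apply (3.4) with $B=\partial_\vartheta\log b$. Its left side is zero, so $\partial^2_\vartheta\log b(P,\gamma')$ vanishes too. By induction all the derivatives in $\vartheta$ vanish. Since $b(P(x),\cdot)$ is real analytic, it is constant. □

### 3.3 An explicit estimator

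**Corollary 3.5.** *Let $X$ be a planar affine field with $V(h)=c_0h^{2\beta}+O(h^{2\beta+c})$, $c_0>0$. Almost surely, along every arc as above, the limit $S:=\lim_{h\to0}h^{-2\beta}Q_h[\gamma',\gamma']$ exists and*
$$\lim_{h\to0}\frac{Q_h[\gamma',\log S]}{Q_h[\gamma',\gamma']}=(2\nu+2)\,\frac{\langle A\tau,Ae_2\rangle}{|A\tau|^2}.\tag{3.5}$$
*The values at two points whose tangents are neither parallel nor orthogonal for $A^2$ determine $A$. If $\nu$ is known and $\gamma$ is observed with uniform error $\varepsilon$, this estimates $A$ with error $O(\varepsilon^{c'})$ for some $c'>0$.*

The hypothesis holds for Matérn fields with $\nu>1$, by the substitution $\xi\to\xi/h$ in $V$.

*Proof of Corollary 3.5.* By (3.2), $S=c_0\,a^{2\nu+2}e^{-2L}$. Then (3.3) and (3.4) give (3.5). Both limits hold with a locally uniform error $O(h^c)$.

Let $\Lambda$ be the fraction on the right of (3.5). Each point gives the linear equation $\langle A^2\tau,e_2-\Lambda\tau\rangle=0$ for $A^2$. Two points as in the statement give independent equations, and $\det A=1$ fixes the scale.

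Difference quotients of step $\varepsilon^{1/2}$ estimate $\gamma'$ uniformly within $O(\varepsilon^{c_1})$. Use the step $h=\varepsilon^{c_2}$ to estimate $S$, and the step $h=\varepsilon^{c_3}$ in (3.5). If $c_2/c_1$ and then $c_3/c_2$ are small enough, all errors are bounded by positive powers of $\varepsilon$. □

## 4 Smooth fields that are not analytic

Here $d=2$ and $Z$ is of class (S). Put
$$m_i:=\Big(\int|\xi|^{2i}d\mu\Big)^{1/2},\qquad M_i:=\frac{m_i}{i!},\qquad\rho_k:=\max_{2\le i\le k}M_i^{1/(i-1)}.$$
Since $R=0$, the sequence $\rho_k$ increases to infinity. For a germ $\gamma$ with Taylor coefficients $\gamma_j$, put
$$N_k[\gamma]:=\max_{2\le j\le k}|\gamma_j|^{1/(j-1)}.$$

**Proposition 4.1.** *Almost surely, at every zero of $f$ that lies on a rational line and where $\partial_yf\ne0$, the germ $\gamma$ of the level curve satisfies*
$$N_k[\gamma]\sim|A\tau|\,\rho_k\qquad(k\to\infty).$$

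Typical paths of class (S) are $C^\infty$ and have this property. The proof uses the following lemma, proved in the Appendix. For a formal series $F=\sum_iF_i$ with homogeneous parts $F_i(x,y)$, write $F^{[k]}:=\sum_{i\le k}\rho_k^{1-i}F_i$.

**Lemma 4.2.** *Let $(M_i)$ and $(\rho_k)$ be any nonnegative sequences such that $\rho_k\to\infty$ and $M_i\le\rho_k^{i-1}$ for $2\le i\le k$. Fix $a>0$, $b\ge0$ and $n\neq0$. Let $\mathcal E_C$ be the convex set of real formal series $F=ny+\sum_{i\ge2}F_i$ such that*
$$|F_i(x,y)|\le C\,i\,M_i\,(a|x|+b|y|)^i\quad\text{on }\mathbb C^2 .$$
*Let $\eta=\sum_{j\ge2}\eta_jx^j$ be the formal solution of $F(x,\eta(x))=0$, and let $r<1/a$.*

*For large $k$, the equation $F^{[k]}(x,\eta^{[k]}(x))=0$ has a holomorphic solution on $|x|\le r$, whose coefficients of order $j\le k$ are $\rho_k^{1-j}\eta_j$. Uniformly on this disc and on $\mathcal E_C$,*
$$\eta^{[k]}\to0,\qquad \partial_yF^{[k]}(x,\eta^{[k]})\to n .$$
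*In particular, $\limsup N_k[\eta]/\rho_k\le a$.*

*Proof of Proposition 4.1.*

**Step 1: reduction to the isotropic field.** Let $\eta$ be the graph of the corresponding level curve of $Z$ over its tangent, in orthonormal coordinates. Let $\hat\gamma$ be $\gamma$ minus its affine part. Then $b'\hat\gamma(x)=\eta(ax+b\hat\gamma(x))$ with $a=|A\tau|$ and $b'\ne0$.

Suppose that $N_k[\eta]\to\infty$. Lemma 4.2, applied to $b'y-\eta(ax+by)$ with $N_k[\eta]$ in the role of $\rho_k$, gives $\limsup N_k[\gamma]/N_k[\eta]\le a$. Apply it also to the inverse change of coordinates, with $\max(N_k[\gamma],N_k[\eta]^{1/2})$ in the role of $\rho_k$. Together these give $N_k[\gamma]\sim aN_k[\eta]$.

By (2.1) on a line and by isotropy, it now suffices to prove that $N_k[\eta]\sim\rho_k$ almost surely for $Z$ conditioned on $Z(0)=u$ and $\nabla Z(0)=(0,n)$, for each $n\ne0$.

Write $\mathrm jZ:=(Z(0),\nabla Z(0))$. The conditioned field is $Z-\mathcal R(\mathrm jZ-(u,0,n))$, where the regression $\mathcal R$ is a linear map from $\mathbb R^3$ into the Cameron–Martin space and $\mathrm j\mathcal R=\mathrm{Id}$. Let $F$ be the Taylor series of the conditioned field minus $u$.

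The Taylor coefficient of $Z$ with index $\alpha$ has standard deviation at most $m_{|\alpha|}/\alpha!$. The same bound holds for the coefficient of a Cameron–Martin function of norm one. By the Borel–Cantelli lemma, almost surely $F\in\mathcal E_C$ for some integer $C$, with $a=b=1$. Hence $\limsup N_k[\eta]/\rho_k\le1$.

It remains to prove the lower bound. Since $N_k$ is nondecreasing, we may restrict $k$ to the indices for which $M_k=\rho_k^{k-1}$. We write $\rho=\rho_k$ and fix $0.9<\theta<\theta'<1$.

**Step 2: a band of frequencies.** Let $\pi$ be the probability measure $m_k^{-2}|\xi|^{2k}\mu(d\xi)$. With $i=\lceil\theta'k\rceil$,
$$\pi(|\xi|<\theta k\rho)\le(\theta k\rho)^{2(k-i)}\frac{m_i^2}{m_k^2}\le\Big(\frac{\theta k}{i}\Big)^{2(k-i)}\longrightarrow0 .$$
So for large $k$, one of the following sets $S$ has $\pi(S)\ge1/4$:

- $S=\{|\xi|>2k\rho\}$, and then we put $j:=k$;
- $S=\{\theta k\rho\le|\xi|\le2k\rho\}$, and then we put $j:=\lfloor\theta^2k\rfloor$.

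In both cases $j\rho\le\theta|\xi|$ on $S$, and
$$\Big(\int_S|\xi|^{2j}d\mu\Big)^{1/2}\ge\tfrac12(2k\rho)^{j-k}m_k\ge\tfrac12\,j!\,\rho^{j-1}3^{j-k}.$$
Let $S':=S\cap\{|\xi_2|\le|\xi_1|/k\}$ and $\sigma^2:=\int_{S'}\xi_1^{2j}d\mu$. Rotation invariance gives
$$D:=\frac{\sigma\rho^{1-j}}{j!}\ge c\,k^{-1/2}\,3^{j-k}.\tag{4.1}$$

**Step 3: a perturbation.** Consider the Cameron–Martin function of norm one
$$H_0(t):=\sigma^{-1}\int_{S'}(-i\xi_1)^je^{i\langle\xi,t\rangle}d\mu .$$
Put $H_1:=\mathcal R\,\mathrm jH_0$ and $H:=H_0-H_1$. Then $F=F^\perp+\mathsf NH$, with $\mathsf N$ independent of $F^\perp$.

Let $[x^j]$ denote the coefficient of $x^j$. At any point of the line $t\mapsto F^\perp+tH$ that lies in $\mathcal E_C$,
$$\frac{d}{dt}\,\rho^{1-j}\eta_j=-[x^j]\Big(H^{[k]}(x,\eta^{[k]}(x))\,w(x)\Big),\qquad w:=\frac1{\partial_yF^{[k]}(x,\eta^{[k]})}.\tag{4.2}$$
We show that the right side is $-(1+o(1))D/n$, uniformly on $\mathcal E_C$.

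Write $\|g\|_s:=\sum_l|g_l|s^l$. By Lemma 4.2, $\|\eta^{[k]}\|_{\theta'}$ and $\|w-1/n\|_{\theta'}$ tend to $0$. For $\xi\in S'$, put $s:=j\rho/|\xi_1|$, so that $s\le\theta'$ for large $k$. Since $\eta^{[k]}(0)=0$,
$$\frac{|\xi_2|}\rho\,\|\eta^{[k]}\|_s\le\frac{j}{k\theta'}\,\|\eta^{[k]}\|_{\theta'}\longrightarrow0 .$$
Thus $g:=w\exp(i\xi_2\eta^{[k]}/\rho)$ satisfies $\|g-1/n\|_s\to0$. Therefore
$$[x^j]\big(e^{i\xi_1x/\rho}g\big)=\frac{(i\xi_1/\rho)^j}{j!}\sum_{l\le j}g_l\,\frac{j!}{(j-l)!}\Big(\frac{\rho}{i\xi_1}\Big)^{l}=\frac{(i\xi_1/\rho)^j}{j!}\Big(\frac1n+o(1)\Big).$$
Integrating over $S'$, we find that $H_0$ contributes $(1+o(1))D/n$ to the coefficient in (4.2).

On $\{|x|+|y|\le3/4\}$ we have
$$|H_1^{[k]}|\le C\big(\rho|H_0(0)|+|\nabla H_0(0)|\big)\le C\sigma^{-1}\int_{S'}|\xi_1|^{j+1}d\mu\le C\sigma(j\rho)^{1-j}.$$
By Cauchy's inequality on $|x|=1/2$, the contribution of $H_1$ is at most $CD\,2^jj!/j^{j-1}=o(D)$.

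**Step 4: conclusion.** The line meets $\mathcal E_C$ in an interval. On this interval $\rho^{1-j}\eta_j$ is monotone in $t$, with slope at least $cD$ in absolute value. Hence
$$\mathbb P\big(F\in\mathcal E_C,\ |\rho^{1-j}\eta_j|\le D/k^2\big)=O(k^{-2}).$$
The Borel–Cantelli lemma and (4.1) give $\liminf N_k[\eta]/\rho_k\ge3^{1-\theta^{-2}}$ almost surely. Let $\theta\to1$. □

**Theorem 4.3.** *The arcs of a typical path of class (S) are $C^\infty$ and nowhere analytic. If two such paths have a common arc, then $A=\tilde A$.*

*Proof of Theorem 4.3.* At every rational $x$ we have $N_k[\gamma]\to\infty$, so $\gamma$ is nowhere analytic. In particular $\gamma'$ is not constant. On a common arc, $|\tilde A\tau(x)|/|A\tau(x)|=\lim\rho_k/\tilde\rho_k$ for every rational $x$. The right side does not depend on $x$. □

## 5 Analytic fields

Here $d=2$ and $R>0$. Almost surely $f$ extends holomorphically to the convex tube
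$$\mathcal T:=\{z\in\mathbb C^2:|A\operatorname{Im}z|<R\},$$
which is $\mathbb C^2$ in class (E). This is seen by expanding $Z$ in an orthonormal basis of Cameron–Martin functions. We now write $z=(z_1,z_2)=x+iy$ with $x,y\in\mathbb R^2$. The complex zero set of $f$ is denoted by $\mathcal Z$.

### 5.1 Finite tubes

**Lemma 5.1.** *In class (T), almost surely $f$ does not extend holomorphically to any ball centred on $\partial\mathcal T$.*

The proof is in the Appendix. We need the same property for the zero set. Call *crossing disc* a holomorphic map $\varphi:\mathbb D\to\mathbb C^2$ such that $\varphi(0)\in\mathcal T$, $f\circ\varphi=0$ near $0$, and $\varphi(\mathbb D)\not\subset\mathcal T$.

**Proposition 5.2.** *In class (T), almost surely there is no crossing disc.*

Typical paths of class (T) are holomorphic in $\mathcal T$ and have no crossing disc.

*Proof of Proposition 5.2.* We use the following remark twice.

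$(*)$ Let $\Lambda$ be a holomorphic map from a domain $O$ into $\mathbb C^2$. Let $U\ne O$ be a component of $\Lambda^{-1}(\mathcal T)$, and let $\Sigma$ be a proper analytic subset of $O$. Then $U$ has a boundary point in $O\setminus\Sigma$.

Indeed, otherwise $U$ contains the connected set $O\setminus\Sigma$, so $|A\operatorname{Im}\Lambda|\le R$ on $O$. The maximum principle then gives $U=O$.

Take an entire Cameron–Martin function $H$ of norm one, for instance with $g$ constant on a large ball and zero outside. Write $f=f_0+\mathsf NH$. Almost surely $f_0$ has the property of Lemma 5.1, and has no zero in a fixed countable dense subset of $\{H=0\}\cap\mathcal T$. Fix such an $f_0$.

The existence of a crossing disc is an analytic, hence measurable, event. By Fubini's theorem it suffices to show that the set $E$ of real $t$ for which $f_0+tH$ has a crossing disc is Lebesgue null. Suppose that $E$ has positive outer measure, and put $w:=-f_0/H$.

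Let $\varphi$ be a crossing disc for some $t\in E$. By the choice of $f_0$, $H\circ\varphi\not\equiv0$. One coordinate, say $\varphi_1$, is not constant. Apply $(*)$ with $\Sigma=\{\varphi_1'=0\}$, and write $\varphi$ as a graph near the resulting boundary point. We obtain a disc $D(c,r)$ with rational centre and radius, and a holomorphic function $\psi_t$ on it, such that:

- $(c,\psi_t(c))\in\mathcal T\setminus\{H=0\}$, and $w(z_1,\psi_t(z_1))=t$ near $c$;
- the graph of $\psi_t$ over $D(c,r/2)$ is not contained in $\mathcal T$.

We shrink $E$, keeping its outer measure positive, so that the coordinate and the disc do not depend on $t$. We also remove the countably many critical values of $w(c,\cdot)$. By the implicit function theorem and a countable covering, we may further assume that $\psi_t=\Phi(\cdot,t)$ near $c$ for all $t\in E$. Here $\Phi$ is holomorphic on $D(c,r_0)\times\Delta$, $\Delta\supset E$ is a disc, and $w(z_1,\Phi(z_1,t))=t$. In particular $\partial_t\Phi\not\equiv0$.

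Write $\Phi=\sum_j\Phi_j(t)(z_1-c)^j$. The subharmonic functions $j^{-1}\log|\Phi_j|$ are locally uniformly bounded above. Their upper limit is at most $-\log r$ on $E$. By the Brelot–Cartan theorem [18, §3.4], this upper limit equals its upper semicontinuous regularization outside a polar set.

Polar subsets of $\mathbb R$ are Lebesgue null. So the regularization is smaller than $-\log(3r/4)$ on a disc $\Delta'$ around some $t_0\in E$. By Hartogs' lemma, $\Phi$ extends holomorphically to $O:=D(c,3r/4)\times\Delta'$.

Put $\Lambda(z_1,t):=(z_1,\Phi(z_1,t))$, and let $U$ be the component of $\Lambda^{-1}(\mathcal T)$ containing $(c,t_0)$. On $U$ we have $f_0\circ\Lambda=-t\,H\circ\Lambda$. Since $\Phi(\cdot,t_0)=\psi_{t_0}$, we have $U\ne O$.

By $(*)$, $U$ has a boundary point $q\in O$ with $\partial_t\Phi(q)\ne0$. Then $\Lambda$ has a local inverse $z\mapsto(z_1,t(z))$ on a ball $B$ centred at $\Lambda(q)\in\partial\mathcal T$. The set $B\cap\mathcal T$ is connected, so this inverse maps it into $U$. Hence $-t(z)H(z)$ extends $f_0$ to $B$, a contradiction. □

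We shall use Alexander's reflection theorem [1] (see also [12]): *if $B\subset\mathbb C^2$ is a ball with real centre and $W$ is an analytic subset of $B\setminus\mathbb R^2$ of pure dimension one, invariant under conjugation, then the closure of $W$ in $B$ is an analytic curve.*

**Theorem 5.3.** *Let $f$ be a typical path of class (T), and let $\tilde f$ be a typical path of class (T) or (E). If they have a common arc, then $\mathcal T=\tilde{\mathcal T}$. In particular $A=\tilde A$.*

*Proof of Theorem 5.3.* Let $\mathcal Z_1$ be the irreducible component of $\mathcal Z\cap\tilde{\mathcal T}$ that contains the arc. Both $f$ and $\tilde f$ vanish on it.

Suppose that $\mathcal Z_1$ accumulates at $q\in\partial\mathcal T$, and that near $q$ it is contained in an analytic curve defined in a full neighbourhood of $q$. Then some branch of that curve at $q$ contains an open piece of $\mathcal Z_1$. A parametrization of this branch gives a crossing disc for $f$. So this situation is impossible, and the same holds at $\partial\tilde{\mathcal T}$.

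Assume that $\mathcal T\ne\tilde{\mathcal T}$. Using the curves $\{\tilde f=0\}$ and $\{f=0\}$, we see that $\mathcal Z_1$ has no limit point in $\partial\mathcal T\cap\tilde{\mathcal T}$ or in $\mathcal T\cap\partial\tilde{\mathcal T}$.

Two distinct ellipses meet in at most four points. So $\partial\mathcal T\cap\partial\tilde{\mathcal T}$ consists of at most four planes $\mathbb R^2+iy^{(l)}$, and $\mathcal Z_1$ is analytic in their complement. Near a point of such a plane, apply Alexander's theorem to the union of $\mathcal Z_1$ and its reflection in the plane. This places $\mathcal Z_1$ in an analytic curve, so the point is not a limit point either.

Thus $\mathcal Z_1$ is a closed analytic curve of $\mathbb C^2$ with bounded imaginary part. The function $\exp(-z_1^2-z_2^2)$ tends to $0$ at infinity on it, so its modulus attains a positive maximum there. By the maximum principle the function is constant on $\mathcal Z_1$. Hence $\mathcal Z_1$ is compact, which is impossible. □

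### 5.2 Entire fields

**Proposition 5.4.** *In class (E), almost surely $\mathcal Z$ is smooth and, for every rational line of $\mathbb R^2$, all the real zeros of $f$ on this line lie in one connected component of $\mathcal Z$.*

*Proof of Proposition 5.4.* Write $f=f_0+\mathsf NH$ with $H$ entire. The holomorphic function $f_0/H$ has countably many critical values on $\{H\ne0\}$. So almost surely $df\neq0$ on $\mathcal Z\setminus\{H=0\}$. The rational translates of $H$ have no common zero, so $df\ne0$ on all of $\mathcal Z$.

We may now assume that $A=I$, that $\mu(\mathbb R^2)=1$, and that the line is $\{z_1=0\}$.

**Step 1: a residue.** Suppose that $(0,a_0)$ and $(0,a_1)$ are real zeros in different components. Let $\mathcal Z_1$ be the component of the first one. The form $\Omega:=dz_1/\partial_2f=-dz_2/\partial_1f$ is holomorphic on $\mathcal Z$. For $b>0$ put
$$G(z_2):=\frac{f(0,z_2)}{(z_2-a_0)(z_2-a_1)},\qquad\kappa(z_1):=\frac{\sin bz_1}{bz_1},\qquad\omega:=G(z_2)\,\frac{\kappa(z_1)}{z_1}\,\Omega .$$
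On $\mathcal Z$ we have $f(0,z_2)=f(0,z_2)-f(z_1,z_2)$, so $f(0,z_2)/z_1$ is holomorphic there. Hence the only pole of $\omega$ on $\mathcal Z_1$ is $(0,a_0)$, with residue $1/(a_0-a_1)$.

Let $\chi$ be smooth, compactly supported and equal to $1$ near this pole. Stokes' formula on $\mathcal Z_1$ gives
$$\frac{2\pi}{|a_0-a_1|}\le\int_{\mathcal Z}|d\chi\wedge\omega|\le C_f\,I,\qquad I:=\int_{\mathcal Z}\frac{1+|f(0,z_2)|}{(1+|z_2|)^2}\,\Big|\frac{\kappa(z_1)}{z_1}\Big|\,|d\chi\wedge\Omega| .$$
The constant $C_f$ does not depend on $b$ or $\chi$.

We shall construct deterministic pairs $(b,\chi)$, with $\chi=1$ on larger and larger balls, such that $\mathbb EI\to0$. By Fatou's lemma $\liminf I=0$ almost surely, which gives the required contradiction.

**Step 2: Gaussian estimates.** Define $\phi$ by $\mathbb E|Z(z)|^2=\int e^{-2\langle\xi,y\rangle}d\mu=e^{2\phi(|y|)}$. It is smooth, even and strictly convex, and $\phi(0)=0$.

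Put $s:=|y|$. Since $\mathbb EZ(z)^2=1$, the real and imaginary parts of $Z(z)$ are independent, with variances $(e^{2\phi(s)}\pm1)/2$. Thus $p_{f(z)}(0)\le Ce^{-2\phi(s)}$ for $s\ge1$, and $p_{f(z)}(0)\le C/s$ for all $s>0$. Conditioning on $f(z)=0$ multiplies the $L^2$ norm of a centred, jointly Gaussian variable by at most $1+|u|$. If $e$ is a real unit vector orthogonal to $y$, differentiating $e^{2\phi(|y|)}$ twice in the direction $e$ gives
$$\mathbb E|\partial_ef(z)|^2=e^{2\phi(s)}\,\frac{\phi'(s)}{2s}.\tag{5.1}$$

On $\mathcal Z$, the measure $|d\chi\wedge\Omega|$ is a constant multiple of
$$\frac{|\partial_1\chi\,\partial_2f-\partial_2\chi\,\partial_1f|}{\operatorname{Jac}f}\,d\mathcal H^2,\qquad \operatorname{Jac}f=|\partial_1f|^2+|\partial_2f|^2 .$$
The Jacobian therefore cancels in (2.1), which we apply on $\mathbb C^2\setminus\mathbb R^2$. The real points of $\mathcal Z$ have zero area. Finally, with $v:=b|y_1|$, the bound $|\kappa(z_1)|\le Ce^v|bz_1|^{-1/2}$ gives
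$$\int_{\mathbb R}\Big|\frac{\kappa(z_1)}{z_1}\Big|\,dx_1\le Ce^vv^{-1/2}.\tag{5.2}$$

**Step 3: choice of the cut-off.** There are arbitrarily large $r$ such that, with $\lambda:=\phi'(r)$,
$$\phi'(r+\lambda^{-1/4})\le2\lambda .$$
This is Borel's growth argument: otherwise, iterating $r\mapsto r+\phi'(r)^{-1/4}$ would make $\phi'$ unbounded on a bounded interval.

For such an $r$, put $\varepsilon:=\lambda^{-1/4}/2$ and $b:=\sqrt\lambda/(r+2\varepsilon)$. Take $\chi=\chi_0(|y|)\chi_1(x/N)$. The function $\chi_0$ decreases from $1$ to $0$ on $[r+\varepsilon,r+2\varepsilon]$, and $\chi_1$ is a fixed cut-off equal to $1$ on the unit ball.

The term containing $d\chi_1$ contributes at most
$$\frac{C_r}{N}\int_{|y|\le r+2\varepsilon}|y_1|^{-1/2}|y|^{-1}dy$$
to $\mathbb EI$. The integral is finite, so this term is smaller than $1/r$ for some $N\ge r$.

In the other term, only the derivative $\partial_ef$ appears. Use (5.1), (5.2) and the Cauchy–Schwarz inequality, and integrate in $x$. We find that this term is at most the supremum over $s\in[r+\varepsilon,r+2\varepsilon]$ of
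$$C\sqrt{\frac\lambda r}\int_{|y|=s}\frac{e^{\phi(|y_2|)-\phi(s)}}{1+|y_2|}\;e^vv^{-1/2}\,d\mathcal H^1(y).\tag{5.3}$$
On this circle, $s-|y_2|\ge y_1^2/(2s)$ and $v\le\sqrt\lambda$. Hence
$$\phi(s)-\phi(|y_2|)\ge\lambda\min\Big(\varepsilon,\frac{y_1^2}{2s}\Big)\ge\tfrac12\min(v^{3/2},v^2)\ge4v-C .$$
Convexity also gives $\phi(s)-\phi(|y_2|)\ge c(s-|y_2|)-C$. Averaging these two bounds shows that the integrand in (5.3) is at most $Cr^{-1}e^{-v}v^{-1/2}$.

The integral of $e^{-v}v^{-1/2}$ over the circle is at most $C/b\le Cr/\sqrt\lambda$. So (5.3) is $O(r^{-1/2})$, and $\mathbb EI\to0$. □

We also need the density of zeros along lines. An atom of $\mu$ at $0$ adds an independent random constant to the field, and we condition on it. The remaining process on a line has an atomless spectral measure, so it is ergodic. By the ergodic theorem and (2.1), almost surely for every rational line $p+\mathbb Rv$,
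$$\frac1{2N}\,\#\{|s|\le N:f(p+sv)=0\}\longrightarrow c_*|Av|,\tag{5.4}$$
where $c_*>0$ does not depend on the line. Typical paths of class (E) are entire and satisfy Proposition 5.4 and (5.4).

**Theorem 5.5.** *If two typical paths of class (E) have a common arc, then $A=\tilde A$.*

*Proof of Theorem 5.5.* The function $\tilde f$ vanishes on the component of $\mathcal Z$ that contains the arc. Take a rational line meeting the arc. By Proposition 5.4, every real zero of $f$ on this line is a zero of $\tilde f$. The converse holds by symmetry. So (5.4) gives $c_*|Av|=\tilde c_*|\tilde Av|$ for a dense set of directions $v$. □

## 6 The estimator and a test of isotropy

*Proof of Theorem 1.1.* Consider a rational plane with rational affine coordinates. The restriction of $X$ to it is a planar affine field with $\nu>1$. Its quadratic form is proportional to the restriction of $v\mapsto|Av|^2$. Call a path on $\mathbb R^d$ typical if it satisfies Lemma 2.1 and all these countably many restrictions are typical.

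Let $f$ and $\tilde f$ be typical paths of two arbitrary models, with the same nonempty zero set in an open set $T$. We show that $A=\tilde A$.

By Lemma 2.1, there is a common zero $p\in T$ on a rational line $\mathcal D$, and it is simple for both functions. Take any rational plane containing $\mathcal D$, with $\mathcal D$ as its $y$-axis. The two restrictions have a common arc through $p$.

This arc is not $C^\infty$ in class (F), by Proposition 3.3. It is $C^\infty$ but not analytic in class (S), by Theorem 4.3. It is analytic in classes (T) and (E). So one of Theorems 3.4, 4.3, 5.3 and 5.5 applies.

It follows that $|\tilde Av|/|Av|$ is constant on the directions of the plane, and so equals its value in the direction of $\mathcal D$. These planes contain a dense set of directions. Therefore $A=\tilde A$.

For $\Gamma\ne\emptyset$, define $\widehat A(T,\Gamma):=A$ if $\Gamma$ is the zero set in $T$ of a typical path of some model with matrix $A$. In all other cases put $\widehat A(T,\Gamma):=I$. We have just shown that this is unambiguous. □

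*Proof of Theorem 1.2.* Call $Z$ typical as in Section 3, and require Lemma 2.1 for $f$. Suppose that two typical paths have the same zero set in an open set $T$.

Let $p\in T$ be a zero on a rational line. Theorem 3.4 applies in every rational plane containing this line. As above, $D\Upsilon^{\mathsf T}D\Upsilon$ and $D\tilde\Upsilon^{\mathsf T}D\tilde\Upsilon$ are proportional at $p$. Such points are dense in the zero set, so by continuity this holds at all its points in $T$. The rule is then defined as in the preceding proof. □

**Corollary 6.1.** *Fix a bounded open window $T$, and condition on $\mathcal C_{T,X}(u)\ne\emptyset$.*

1. *The test that rejects $H_0:A=I$ when $\widehat A\ne I$ has level $0$ and power $1$, whatever the covariance and the level $u$.*
2. *Two models with $A\ne\tilde A$ give mutually singular laws for the level set.*
3. *For two such models, the total variation distance between the laws of the binary images $(\mathbf 1_{\{X(t)>u\}})_{t\in T\cap2^{-N}\mathbb Z^d}$ tends to $1$ as $N\to\infty$.*

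*Proof of Corollary 6.1.* The map sending a path to its zero set in $T$ is Borel. For each model, the typical paths with a zero in $T$ contain a Borel set of full conditional probability. Its image is an analytic set on which $\widehat A(T,\cdot)=A$. Thus $\widehat A$ is measurable for the completion of each conditional law, and (1) and (2) follow.

By Lemma 2.1, the signs of $f$ at the dyadic points determine its zero set. So the laws of the infinite binary images are mutually singular. Then (3) follows by martingale convergence. □

**Remark 6.2.** Gaussianity cannot simply be dropped. Let $M$ be a random matrix with $|\det M|=1$, independent of $Z$, whose law is equivalent to Haar measure and invariant under right multiplication by orthogonal matrices. Then $Z\circ M$ is isotropic, but the laws of the fields $Z\circ MA$ are all equivalent.

**Remark 6.3.** Exact recovery uses the level set with unlimited precision. We obtain a rate only in Corollary 3.5, and in the analytic classes the proof relies on analytic continuation, which is unstable. Optimal rates at finite resolution, and fields with $\nu\le1$, are not treated here.

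## A Appendix

*Proof of Lemma 3.1.* (a) We have $V(h)\le C\int|\xi|^2\min(1,h|\xi|)^{2K}d\mu$. For small $\varepsilon$, this is at most $Ch^{2\beta-\varepsilon}\int|\xi|^{2\nu-\varepsilon}d\mu$, which gives the first assertion.

Rotation invariance gives $V(h)\ge c\int_{1\le h|\xi|\le2}|\xi|^2d\mu$. If $V(h)=O(h^{2\beta+\varepsilon})$, summing over dyadic $h$ gives $\int|\xi|^{2\nu+\varepsilon/2}d\mu<\infty$. This contradicts the definition of $\nu$.

(b) The covariance matrix of $\Delta_hY_{p,v}(s)$ commutes with the orthogonal maps fixing $v$. So $v$ is an eigenvector, with eigenvalue $V(h|v|)$. This identifies the mean.

By polarization, it remains to control the average of $\langle e,\Delta_hY_{p,v}\rangle^2$ for a unit vector $e$. Let $\varsigma$ be the spectral measure of the stationary process $\langle e,\Delta_hY_{p,v}\rangle$. The variance of the average is
$$2\iint\Big(\frac{\sin(\ell(\omega-\omega')/2)}{\ell(\omega-\omega')/2}\Big)^2d\varsigma(\omega)\,d\varsigma(\omega')\le C\,\varsigma(\mathbb R)\,\sup_{a}\varsigma([a,a+1/\ell]).$$
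As in (a), $\varsigma(\mathbb R)=O(h^{2\beta-\varepsilon})$. Since $d\ge2$, a slab of width $C/\ell$ contains at most a proportion $C(\ell\lambda)^{-1/2}$ of the sphere of radius $\lambda$. Hence the supremum is at most
$$C\int|\xi|^2\min(1,h|\xi|)^{2K}(\ell|\xi|)^{-1/2}d\mu=O\big(h^{2\beta-\varepsilon}(h/\ell)^{1/2}\big).$$
The standard deviation is therefore $O(h^{2\beta-\varepsilon+\delta/4})$.

All $L^q$ norms are equivalent on the second Wiener chaos. So a deviation larger than $h^{2\beta+\delta/8}$ has probability $O(h^N)$ for every $N$. For $h\in[2^{-j-1},2^{-j}]$, apply this on a grid of mesh $2^{-jN'}$ in the variables $(p,v,h)$, with $(p,v)$ in a compact set, and use the Borel–Cantelli lemma. Both sides of (b) are Hölder continuous in these variables, with constants polynomial in $1/h$. For $N'$ large, the bound extends from the grid to all values. □

*Proof of Lemma 3.2.* Write "pol" for any polynomial in $s$ with bounded degree and bounded coefficients. Put $e(s):=\Upsilon(P(x+s))-p-sv$. Then $e=O(|s|^{1+\alpha_*})$ and $e=\mathrm{pol}+O(|s|^{1+\alpha})$. Taylor's formula gives
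$$Y(p+sv+e)=Y(p+sv)+\sum_{1\le m<\alpha}\frac1{m!}\,D^mY(p+sv)\,e^{\otimes m}+O(|s|^{\alpha+\alpha\alpha_*}).$$
The sum is empty unless $\alpha>1$. In that case $D^mY(p+sv)=\mathrm{pol}+O(|s|^{\alpha-m})$, while $e^{\otimes m}$ is both $O(s^{2m})$ and $\mathrm{pol}+O(|s|^{1+\alpha})$. So the sum is $\mathrm{pol}+O(|s|^{1+\alpha})$.

Let $\mathsf d(s)$ be the increment of $(P,Y\circ\Upsilon\circ P)$ between $x$ and $x+s$. It is both $O(|s|^{\alpha_*})$ and $\mathrm{pol}+O(|s|^\alpha)$. Hence $\mathsf d^{\otimes m}=\mathrm{pol}+O(|s|^{\alpha+\alpha_*})$ for $m\ge2$.

Expand $\Psi$ to an order larger than $(\alpha+1)/\alpha_*$. The increment of $P$ is $\mathrm{pol}+O(|s|^{1+\alpha})$. So, up to the stated error, the only term that is not a polynomial is $\langle\zeta,Y(p+sv)\rangle$. □

*Proof of Lemma 4.2.* Let $r'<1$. On $\{a|x|+b|y|\le r'\}$,
$$|F^{[k]}-ny|\le C\sum_{2\le i\le k}i\,M_i\,\rho_k^{1-i}\,r'^{\,i}.$$
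For each fixed $i$, the factor $M_i\rho_k^{1-i}$ is at most $1$ and tends to $0$. So the sum tends to $0$ by dominated convergence.

Rouché's theorem in $y$ gives a unique small solution $\eta^{[k]}$, holomorphic for $|x|\le r$. It tends to $0$, and Cauchy's inequalities give the convergence of $\partial_yF^{[k]}$.

The coefficients of order $j\le k$ of the solution depend only on the terms of degree at most $k$. They are therefore $\rho_k^{1-j}\eta_j$. Cauchy's inequalities give $|\eta_j|\le o(1)\,\rho_k^{j-1}r^{-j}$ for $j\le k$. Hence $N_k[\eta]\le\rho_k/r$ for large $k$. □

*Proof of Lemma 5.1.* We may take $A=I$. Suppose that $f$ extends to a ball centred on $\partial\mathcal T$. Then there are a rational point $z_0=x_0+iy_0\in\mathcal T$ with $y_0\ne0$ and a rational $r>R-|y_0|$ such that $\sup_j|c_j|r^j<\infty$. Here the $c_j$ are the Taylor coefficients of $s\mapsto Z(z_0+se)$, and $e:=y_0/|y_0|$.

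Fix $z_0$ and $r$, and suppose that this event has positive probability. The $c_j$ are Gaussian, so $\sup_jr^{2j}\,\mathbb E|c_j|^2<\infty$. For $0<s<r$ we obtain
$$\int\cosh(2s\langle\xi,e\rangle)\,e^{-2\langle\xi,y_0\rangle}d\mu=\sum_j\frac{4^j\,j!^2}{(2j)!}\,s^{2j}\,\mathbb E|c_j|^2<\infty .$$
Thus $\int e^{-2\langle\xi,y\rangle}d\mu<\infty$ for some $y$ with $|y|>R$. By rotation invariance, this contradicts the definition of $R$. □
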